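\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Four-manifolds with positive $\Gamma_2$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed four-manifold with positive $\Gamma_2$-curvature satisfies the strict Hitchin--Thorpe inequality $\chi>\frac32|\tau|$. We show that in the simply connected non-spin case this condition is close to sufficient. The connected sum $k\CP\# l\CPb$ has a metric of positive $\Gamma_2$-curvature whenever $\chi\ge\frac{59}{39}|\tau|+6$, where $\frac{59}{39}=1.512\ldots$. When $b_2\le44$, it has one if and only if $\chi>\frac32|\tau|$. The metrics are obtained from collapsed circle bundles over spherical orbifolds by inserting Ricci-flat spaces at the singular points.
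\end{abstract}
\maketitle

\section{Introduction and statement of the results}

\subsection{Motivation}
Let $(M,g)$ be a closed Riemannian four-manifold with Schouten tensor $A=\frac12(\Ric-\frac16\Scal\,g)$. The first two elementary symmetric functions of the eigenvalues of $A$ are
\begin{equation}\label{sigma}
\sigma_1=\tfrac16\Scal,\qquad \sigma_2=\tfrac18\bigl(\tfrac13\Scal^2-|\Ric|^2\bigr).
\end{equation}

\begin{definition}
The metric $g$ has \emph{positive $\Gamma_2$-curvature} if both $\sigma_1$ and $\sigma_2$ are positive everywhere.
\end{definition}

Botvinnik and Labbi \cite{BL} ask which manifolds carry such metrics. They settle the case of $3$-connected non-string manifolds of dimension at least nine, using surgeries of codimension at least five. No such surgery exists in dimension four, where the condition implies $\Ric>0$. This is also the dimension in which the condition matters most to conformal geometry. By Chang, Gursky and Yang \cite{CGY}, it characterizes the conformal classes with positive Yamabe constant and positive total $Q$-curvature. Determining the manifolds that have such a class is proposed as a program in Chang's Noether lecture \cite[\S2d]{Chang}.

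\medskip
\noindent\textbf{Question 1.} Which closed simply connected four-manifolds have a metric of positive $\Gamma_2$-curvature?
\medskip

Two obstructions are known. If $M$ is spin, its signature $\tau$ vanishes by the theorem of Lichnerowicz. In all cases, the Gauss--Bonnet and signature formulas give
\begin{equation}\label{HT}
2\chi\pm3\tau=\frac1{2\pi^2}\int_M\|W^\pm\|^2+\frac1{\pi^2}\int_M\sigma_2>0 .
\end{equation}
By the theorems of Donaldson and Freedman (see \cite{GS}), a suitably oriented $M$ is therefore homeomorphic to $\#_k(S^2\times S^2)$ or to
$$
X_{k,l}=k\CP\# l\CPb,\qquad 0\le k\le l\le 5k+3 .
$$
The upper bound on $l$ distinguishes Question 1 from the same question for positive Ricci curvature, where all pairs $(k,l)$ occur \cite{SY}.

The classical examples, such as the del Pezzo surfaces, have small Betti numbers; see \cite{CGY,Chang}. Positive Einstein metrics have positive $\Gamma_2$-curvature, and infinite families of them were found recently. They exist on all $\#_k(S^2\times S^2)$, by Ozuch \cite{Oz}, Broder and Lafuente \cite{BrL}, and Chu and Stern \cite{CS}. This settles the spin case up to homeomorphism. Ozuch also constructs them on $X_{k,2k+1}$ for $k\ge2$.

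\subsection{Main results on the existence of positive $\Gamma_2$-curvature}
Our main theorem fills nearly all of the region allowed by \eqref{HT}.

\begin{thmA}
Let $0\le k\le l\le5k+3$. Assume that
$$
l\le\max\Bigl\{\frac{49}{10}\,k-7,\ \frac92\,k+4\Bigr\}
\qquad\text{or}\qquad k+l\le44 .
$$
Then $k\CP\# l\CPb$, with its standard smooth structure, has a metric of positive $\Gamma_2$-curvature.
\end{thmA}

\begin{corA}
Let $M$ be a closed simply connected smooth four-manifold that is not spin.
\begin{enumerate}
\item If $\chi\ge\frac{59}{39}|\tau|+6$, then $M$ is homeomorphic to a manifold of positive $\Gamma_2$-curvature.
\item If $b_2\le44$, then $M$ is homeomorphic to such a manifold if and only if $\chi>\frac32|\tau|$.
\end{enumerate}
\end{corA}

As $b_2\to\infty$, part (1) covers the fraction $\frac{117}{118}$ of the homeomorphism types allowed by \eqref{HT}. We do not obtain all of them, so Question 1 stays open in a thin wedge. The most extreme examples we find are the following.

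\begin{thmB}
The manifold $X_{10a,\,49a+4}$ has a metric of positive $\Gamma_2$-curvature for every $a\ge1$. So does $X_{k,5k+3}$, which has $2\chi+3\tau=1$, for $0\le k\le6$ and for $k=9,10$.
\end{thmB}

Along the first family $\chi=59a+6$ and $|\tau|=39a+4$. So the constant in \eqref{HT} is within one percent of the best possible:

\begin{corB}
If $c>\frac{59}{39}$, then no inequality $\chi\ge c|\tau|-\mathrm{const}$ holds for all closed simply connected four-manifolds of positive $\Gamma_2$-curvature.
\end{corB}

\subsection{Plan of the paper}
In Section \ref{fill} we recall the criterion of \cite{CGY} and show that it survives the insertion of a Ricci-flat ALE space at an orbifold point. In Section \ref{bundle} we verify the criterion on collapsed circle bundles over $S^3$ with any number of Taub--NUT points of both orientations. Section \ref{proofs} contains the proofs of the main results. We divide by a rotation, and choose the charges on its axis so that every resulting singularity has a Ricci-flat filling. The slope $\frac{49}{10}$ comes from a chain of ten singularities for the rotation of order $25$. In Section \ref{smooth} we identify the smooth structure.

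Several ideas are borrowed. Gluing Taub--NUT spaces into a collapsing circle bundle follows Foscolo \cite{Fo}. The Gibbons--Hawking ansatz over $S^3$ was used for positive Ricci curvature by Bru\`e, Naber and Semola \cite{BNS}. The insertion of ALE spaces is the gluing of the Kummer construction. Building four-manifolds by smoothing $T$-singularities is familiar from the work of Lee and Park \cite{LP}.

\section{Positivity of $\Gamma_2$ and Ricci-flat fillings}\label{fill}

All four-dimensional orbifolds below are connected and oriented, with isolated singular points. The letters $c$ and $C$ in estimates denote positive constants independent of the small parameters.

\subsection{An integral criterion}
\begin{definition}
A metric on a closed four-orbifold is \emph{admissible} if the conformal Laplacian $-6\Delta+\Scal$ is positive and $\int\sigma_2>0$.
\end{definition}

Both conditions are conformally invariant. Using the first eigenfunction as conformal factor, we can always arrange $\Scal>0$.

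\begin{theorem}[Chang--Gursky--Yang \cite{CGY}]\label{cgy}
An admissible metric on a closed four-manifold is conformal to a metric of positive $\Gamma_2$-curvature.
\end{theorem}

By a \emph{model} we mean a complete Riemannian orbifold $(Z,h)$ consisting of a compact part and one end $\{r>1\}$, on which $h$ is uniformly equivalent to
$$
dr^2+r^2g_{S^3/\Gamma}\qquad\text{or}\qquad dr^2+r^2g_{S^2}+\theta^2 .
$$
Here $\theta$ is a connection form on a circle bundle over $S^2$. We put $r=1$ on the compact part. On the rescaled model $(Z,\varepsilon^2h)$ the radial function is multiplied by $\varepsilon$.

\begin{lemma}\label{yamabe}
Fix finitely many models and $r_0>0$. Consider a sequence of closed Riemannian orbifolds, with parameters $0<\varepsilon\le\rho\to0$, such that:
\begin{enumerate}
\item each contains disjoint copies of the regions $\{r<r_0\}$ of the rescaled models, on which its metric is uniformly equivalent to $\varepsilon^2h$;
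\item $\Scal\ge-C$ everywhere, and $\Scal\ge c$ outside the regions $\{r\le\rho\}$.
\end{enumerate}
Then the conformal Laplacian is eventually positive.
\end{lemma}

\begin{proof}
For $\nu=2,3$ and $f$ of compact support in $[1,\infty)$, integration by parts gives
$$
\int_1^\infty f^2r^{\nu-2}\,dr\le4\int_1^\infty (f')^2r^\nu\,dr .
$$
Combine this with the Poincar\'e inequality on $\{r\le2\}$. We obtain $\int_Zr^{-2}f^2\le C\int_Z|\nabla f|^2$ for compactly supported $f$ on a model, and this inequality is scale invariant. Applying it after a fixed cutoff at radius $r_0$, we get
$$
\int_{r\le\rho}f^2\le C\rho^2\int\bigl(|\nabla f|^2+f^2\bigr)
$$
for every $f$ on the closed orbifold. Hence
$$
\int\bigl(6|\nabla f|^2+\Scal\,f^2\bigr)\ge(c-C\rho^2)\int\bigl(|\nabla f|^2+f^2\bigr).\qedhere
$$
\end{proof}

\subsection{Filling an orbifold point}
\begin{proposition}\label{ALE}
Let $X$ have an admissible metric, and let $p\in X$ have tangent cone $\R^4/\Gamma$. Let $(Z,h)$ be a Ricci-flat ALE manifold asymptotic to $\R^4/\Gamma$. Then the orbifold obtained by replacing a ball about $p$ by a large compact part of $Z$ has an admissible metric.
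\end{proposition}

\begin{proof}
Take an admissible metric $g$ with $\Scal>0$. In normal coordinates at $p$ it differs from the flat metric $\delta$ by $O(r^2)$. Given a small $\rho$, choose $\varepsilon\le\rho$ so small that, in the rescaled asymptotic coordinates,
$$
|\partial^i(\varepsilon^2h-\delta)|\le\rho^{2-i}\qquad(i=0,1,2)
$$
on the annulus $\rho/2\le r\le\rho$. Interpolate there between $\varepsilon^2h$ inside and $g$ outside.

The Ricci tensor of the new metric vanishes for $r\le\rho/2$, and on the annulus it is bounded independently of $\rho$. By \eqref{sigma}, the integral of $\sigma_2$ changes by $O(\rho^4)$. The conformal Laplacian is positive for small $\rho$ by Lemma \ref{yamabe}.
\end{proof}

\subsection{$T$-singularities}
Let $\mu_n$ be the group of $n$-th roots of unity. Write $\frac1N(1,q)$ for the group $\{\operatorname{diag}(\zeta,\zeta^q):\zeta\in\mu_N\}$. A \emph{$T$-singularity of type $(d,n)$} is a cone $\C^2/\Gamma$, with its complex orientation, where
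$$
\Gamma=\tfrac1{dn^2}(1,\,dnb-1),\qquad \gcd(b,n)=1 .
$$
We include the smooth point, of type $(1,1)$. The \emph{Milnor fibre} is the quotient of $\{u_1u_2=u_3^{dn}-1\}\subset\C^3$ by $\mu_n$, acting freely with weights $(1,-1,b)$. We use the following facts \cite{KSB,Su}.
\begin{itemize}
\item The Milnor fibre has a Ricci-flat ALE metric asymptotic to $\C^2/\Gamma$. It is a quotient of a Gibbons--Hawking metric.
\item Its rational intersection form is negative definite of rank $d-1$.
\item Its fundamental group is $\Z/n$, and the fundamental group of its boundary maps onto it.
\end{itemize}
Type $(2,1)$ gives the Eguchi--Hanson space.

\begin{lemma}\label{Tcrit}
Let $\Gamma\subset U(2)$ be a finite diagonal group acting freely on $S^3$, and let $n$ be the order of $\det\Gamma$. If $|\Gamma|=dn^2$ for an integer $d$, then $\C^2/\Gamma$ is a $T$-singularity of type $(d,n)$.
\end{lemma}

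\begin{proof}
By freeness, $\Gamma=\frac1N(1,q)$ with $N=|\Gamma|$. Then $\gcd(N,q+1)=N/n=dn$, so $q+1=dnb$ with $\gcd(b,n)=1$.
\end{proof}

\section{Circle bundles and $\sigma_2$-curvature}\label{bundle}

\subsection{Collapsing to the three-sphere}
Let $\Sigma$ be a finite nonempty subset of the unit sphere $(S^3,\gamma)$. To each $p\in\Sigma$ assign a nonzero integer $m_p$, its \emph{charge}, so that $\sum m_p=0$. There is a principal circle bundle over $S^3\setminus\Sigma$ of degree $m_p$ on a small sphere about $p$. Choose a connection form $\theta$, of period $2\pi$, whose curvature near each $p$ is a constant multiple of the solid angle form in normal coordinates.

Adding one point over each $p$ gives a closed orbifold $Y$ with a circle action. If $m_p=\pm w$ with $w>0$, then near the added point $Y$ is the quotient of $\C^2$ by $\frac1w(1,\pm1)$, and the circle acts by
\begin{equation}\label{local}
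e^{it}\cdot(z_1,z_2)=(e^{it/w}z_1,\ e^{\pm it/w}z_2).
\end{equation}
We orient $Y$ so that these charts are positive.

\begin{theorem}\label{collapse}
The orbifold $Y$ has an admissible metric. It can be chosen invariant under all bundle maps that cover isometries of $S^3$ and send $\theta$ to $\pm\theta$.
\end{theorem}

\begin{proof}
Let $r$ be the distance to $\Sigma$ and fix a small $r_0>0$. Let $\eta$ be a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Near $p$, let $\delta$ be the flat metric of normal coordinates. For $\varepsilon\ll r_0$ put
$$
V=1+\eta(r/r_0)\,\frac{\varepsilon|m_p|}{2r},\qquad
\gamma_\varepsilon=\gamma+\eta(r/\varepsilon)(\delta-\gamma)
$$
near $p$, and $V=1$, $\gamma_\varepsilon=\gamma$ elsewhere. Define
$$
g=V\gamma_\varepsilon+\varepsilon^2V^{-1}\theta^2 .
$$
For $r\le r_0$, the metric $V\delta+\varepsilon^2V^{-1}\theta^2$ is $\varepsilon^2$ times a fixed Taub--NUT metric on $\R^4/\mu_{|m_p|}$, and is Ricci-flat \cite{GH}. It equals $g$ for $r\le\varepsilon$. So $g$ is a smooth orbifold metric, and it has the stated invariance.

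Away from the fixed points, let $\nu$ be the unit vector along the orbits and write
$$
\Ric=2(g-\nu\otimes\nu)+E .
$$
The first term is the Ricci tensor of $S^3\times S^1$. We claim that
\begin{equation}\label{error}
|E|\le C\min\{1,\varepsilon/r\}.
\end{equation}
For $r\le\varepsilon$ this holds because $\Ric=0$. For $r\ge r_0$, the metric is locally $O(\varepsilon)$-close in $C^2$ to that of $S^3\times\R$, once the circle is unwrapped.

At a point with $\varepsilon\le r\le r_0$, unwrap the circle and rescale by the constant $r^{-2}$. In suitable coordinates the metric becomes
$$
V(\delta+u)+V^{-1}(ds+\alpha)^2,
$$
where $u=O(r^2)$ and $v:=(V-1,\alpha)=O(\varepsilon/r)$ in $C^2$. Its Ricci tensor is a smooth function $\Psi(u,v)$ of the $2$-jets. We have $\Psi(0,0)=0$, and $\Psi(0,v)=0$ because Taub--NUT is Ricci-flat. Therefore
$$
\Psi(u,v)-\Psi(u,0)=O(|u|\,|v|)=O(r\varepsilon).
$$
After scaling back, this difference is $O(\varepsilon/r)$. The term $\Psi(u,0)$ is the Ricci tensor of $\gamma_\varepsilon$, which is bounded, and equals $2\gamma$ for $r\ge2\varepsilon$. This proves \eqref{error}.

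It follows that $\Scal=6+\operatorname{tr}E$ is bounded, and is at least $3$ for $r\ge C\varepsilon$. By Lemma \ref{yamabe}, the conformal Laplacian is positive for small $\varepsilon$.

Next, \eqref{sigma} gives
\begin{equation}\label{pointwise}
8\sigma_2=4E(\nu,\nu)+\tfrac13(\operatorname{tr}E)^2-|E|^2\ \ge\ 4\Ric(\nu,\nu)-|E|^2 .
\end{equation}
The volume form is $\varepsilon V\,\theta\wedge dv_{\gamma_\varepsilon}$, so $\int|E|^2=O(\varepsilon^3)$ by \eqref{error}. With $f=\varepsilon V^{-1/2}$, O'Neill's formula for circle fibres reads
$$
\Ric(\nu,\nu)=-\Delta_g\log f+\tfrac12f^2|d\theta|^2 .
$$
The flux of $\nabla\log f$ through the geodesic sphere of radius $s$ about a fixed point is $O(s^2)$ as $s\to0$. So the first term integrates to zero. The second is nonnegative, and by scaling its integral over $\{r\le\varepsilon\}$ is a positive constant times $\varepsilon^2$. Now \eqref{pointwise} gives $\int\sigma_2\ge c\varepsilon^2-C\varepsilon^3$, which is positive for small $\varepsilon$.
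\end{proof}

\subsection{Quotients}\label{quot}
Write $S^3=\{(z,y)\in\C^2:|z|^2+|y|^2=1\}$, and call the circle $y=0$ the \emph{axis}. For an integer $H\ge1$ put
$$
R(z,y)=(z,e^{2\pi i/H}y),\qquad J(z,y)=(-z,\bar y).
$$
Suppose that $R$ preserves $\Sigma$ and the charges. By averaging we may assume that it preserves the curvature of $\theta$. As $S^3\setminus\Sigma$ is simply connected, $R$ lifts to a bundle map $\tilde R$ preserving $\theta$. The lift is unique up to a constant rotation of the fibres, and we choose it with $\tilde R^H=1$.

The points of $\Sigma$ cut the axis into arcs. Over each arc, $\tilde R$ rotates the fibres by $e^{2\pi ix/H}$ for some \emph{weight} $x\in\Z/H$. By changing the lift we can prescribe the weight on one arc. In the chart \eqref{local} at a point $p$ of the axis, $\tilde R$ is diagonal. The coordinate of the base normal to the axis is $z_1\bar z_2$ if $m_p>0$ and $z_1z_2$ if $m_p<0$. It follows that, for a suitable direction along the axis, the weight increases by $m_p$ on crossing $p$.

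\begin{lemma}\label{axis}
Assume that all weights are prime to $H$. Then $\langle\tilde R\rangle$ acts freely away from the points of $\Sigma$ on the axis. At such a point $p$ the quotient is as follows.
\begin{enumerate}
\item Let $m_p=w>0$, let the adjacent weights be $x$ and $x+w$, and put $e=\gcd(2x+w,\,2H,\,wH)$. If $wH$ divides $e^2$, the quotient has a $T$-singularity of type $(e^2/(wH),\ wH/e)$.
\item If $m_p=-dH$ with $d\ge1$, the quotient has a $T$-singularity of type $(d,H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is immediate from the definition of the weights. Consequently the local group $\Gamma$ at $p$ acts freely on $S^3$. It is diagonal of order $|m_p|H$.

In case (1), put $\zeta=e^{2\pi i/(wH)}$. Then $\Gamma$ is generated by
$$
\operatorname{diag}(\zeta^H,\zeta^H)\qquad\text{and}\qquad\operatorname{diag}(\zeta^{x+w},\zeta^x).
$$
So $\det\Gamma$ is generated by $\zeta^e$ and has order $wH/e$. In case (2), the group $\frac1{dH}(1,-1)$ lies in $SU(2)$, while $\det\tilde R=e^{\pm2\pi i/H}$. So $\det\Gamma$ has order $H$. In both cases Lemma \ref{Tcrit} applies.
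\end{proof}

Suppose now that $J$ also preserves $\Sigma$ and the charges, and that $\Sigma$ misses the circle $z=0$. Since $J$ reverses orientation, we may assume that it changes the sign of the curvature. It then lifts to an orientation-preserving map $\tilde J$ with $\tilde J^*\theta=-\theta$.

Each $JR^i$ has two fixed points, both on $z=0$, and $\tilde J\tilde R^i$ reflects the fibres over them. Its square is a constant rotation of the fibres, hence the identity. So $\tilde R$ and $\tilde J$ generate a dihedral group of order $2H$. The involution induced on $Y/\langle\tilde R\rangle$ has exactly four fixed points. They give four singular points $\C^2/\pm1$ in the quotient.

\section{Proofs of the main theorems}\label{proofs}

\subsection{Rows and clusters}\label{constr}
We assemble $\Sigma$ from blocks of total charge zero. To each block we attach a pair of integers $(K,L)$, which will be its contribution to the Betti numbers.

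A \emph{row} is given by one of the sequences $x_0<\dots<x_t$ in the table below. It consists of $t+1$ consecutive points on the axis, with charges
$$
x_1-x_0,\quad\dots,\quad x_t-x_{t-1},\quad x_0-x_t .
$$
If the weight before the row is $x_0$, then the weights run through $x_1,\dots,x_t$ and return to $x_0$.
{\small
$$
\begin{array}{c|l|l|c|c}
H&x_0,\dots,x_t&d_1,\dots,d_t&d_0&(K,L)\\ \hline
4&1,3,5&2,8&1&(2,9)\\
8&1,3,5,7,9&1,4,1,16&1&(4,19)\\
9&1,5,7,11,13,17,19&1,2,9,2,1,18&2&(6,29)\\
25&2,3,7,8,12,13,17,18,22,23,27&1,1,1,1,25,1,1,1,1,25&1&(10,49)
\end{array}
$$}%
Here $d_0=(x_t-x_0)/H$. With $w_i=x_i-x_{i-1}$, the other entries are
$$
d_i=\frac{\gcd(x_{i-1}+x_i,\,2H,\,w_iH)^2}{w_iH},\qquad
K=t,\qquad L=1+\sum_{i=0}^t(d_i-1).
$$
Three things can be read off from the table.
\begin{itemize}
\item Every $x_i$ is prime to $H$ and every $d_i$ is an integer. By Lemma \ref{axis}, all points of a row give $T$-singularities.
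\item In each row, $d_i=w_iH$ for some $i\ge1$. The Milnor fibre at that point is simply connected.
\item In each row, $L=5K-1$.
\end{itemize}

A \emph{cluster} is a set of points in a small ball, with one of the following lists of charges.
$$
\begin{array}{c|l|c}
\text{type}&\text{charges}&(K,L)\\ \hline
\mathrm{I}&1,-1&(1,1)\\
\mathrm{II}&2,-1,-1&(1,3)\\
\mathrm{III}&4,-1,-1,-1,-1&(1,4)\\
\mathrm{IV}&4,-2,-1,-1&(2,3)\\
\mathrm{V}&2,1,-1,-2&(3,3)
\end{array}
$$
For a cluster, $K$ is the number of positive charges plus the number of charges $-2$. Likewise $L$ is the number of negative charges plus the number of charges $2$. Points of charge $\pm1$ are smooth. Points of charge $2$ and $4$ are $T$-singularities of types $(2,1)$ and $(1,2)$.

A \emph{configuration} is a nonempty collection of $a\ge0$ copies of one row and any number of clusters. If $a=0$ we put $H=1$. It gives an orbifold $X=Y/G$ in two ways.
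\begin{itemize}
\item In the \emph{untwisted} construction $G=\langle\tilde R\rangle$. The rows are placed one after another on the axis.
\item In the \emph{twisted} construction, which we use only for $a\ge1$, we take $G=\langle\tilde R,\tilde J\rangle$. The rows are placed on one half of the axis and their images under $J$ on the other.
\end{itemize}
In both cases we put the clusters in small balls whose translates under $G$ are all disjoint, and include these translates in $\Sigma$. We choose $\tilde R$ to have weight $x_0$ between the rows.

Fill each cluster point of charge $-2$ with the Eguchi--Hanson space with reversed orientation. Every other singular point of $X$ is a $T$-singularity, and we fill it with its Milnor fibre. Let $M$ be the resulting closed oriented manifold.

\begin{proposition}\label{metric}
The manifold $M$ has a metric of positive $\Gamma_2$-curvature.
\end{proposition}

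\begin{proof}
The metric of Theorem \ref{collapse} descends to an admissible metric on $X$. Apply Proposition \ref{ALE} at the singular points one at a time, and then Theorem \ref{cgy}.
\end{proof}

\subsection{The topology of $M$}
\begin{proposition}\label{betti}
The manifold $M$ is simply connected. Let $(K,L)$ be the sum of the pairs attached to the blocks of the configuration. Then
$$
(b_2^+,b_2^-)=
\begin{cases}
(K-1,\ L-1)&\text{in the untwisted case},\\
(K,\ L+4)&\text{in the twisted case}.
\end{cases}
$$
If $b_2^+\ne b_2^-$, or if there is a cluster of type $\mathrm V$, then $M$ is not spin.
\end{proposition}

\begin{proof}
Remove from $Y$ the points over $\Sigma$ and the points with nontrivial stabilizer in $G$. Call the result $Y^\circ$, and put $X^\circ=Y^\circ/G$. The group $\pi_1(Y^\circ)$ is generated by a fibre, and $\pi_1(X^\circ)$ is an extension of $G$ by it. The map $\pi_1(X^\circ)\to\pi_1(M)$ is onto, because the boundary of each filling carries its fundamental group.

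If $a=0$, then $G$ is trivial and the fibre contracts at a point of charge $-1$. If $a\ge1$, take a point on the axis with simply connected Milnor fibre. The fundamental group of its link contains the fibre, maps onto $\langle\tilde R\rangle$, and dies in $M$. In the twisted case, the link of a fixed point of $\tilde J$ kills the remaining generator. So $\pi_1(M)=1$.

Consider the untwisted case. The circle acts on $X$. Let $n_+$ and $n_-$ be the numbers of its fixed points of positive and of negative charge. Then $\chi(X)=n_++n_-$, so $b_2(X)=n_++n_--2$. For a fixed point $p$ put $e_p=m_p/H$ if $p$ is on the axis, and $e_p=m_p$ otherwise. Then $\sum e_p=0$.

In the three-dimensional orbit space, join a generic base point to each fixed point $p$ by an arc whose interior avoids the axis. The preimage of this arc is a disc $D_p$. These discs have a common boundary, so $\sum c_pD_p$ is a rational cycle whenever $\sum c_p=0$.

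A second system of arcs can be chosen to meet the first only at the fixed points. Near a point of positive charge, each of the two discs lifts to $h$ complex lines in $\C^2$, where $h=H$ on the axis and $h=1$ off it. The local group has order $m_ph$, so the local intersection number is $h^2/(m_ph)=1/e_p$. Reversing orientation gives the same formula for negative charges. Hence
\begin{equation}\label{form}
\Bigl(\sum c_pD_p\Bigr)^2=\sum\frac{c_p^2}{e_p}.
\end{equation}
For the diagonal form on the right, the hyperplane $\sum c_p=0$ is the orthogonal complement of the null vector $(e_p)$. On this hyperplane the form therefore has $n_+-1$ positive and $n_--1$ negative squares. Comparing with $b_2(X)$ gives $b_2^\pm(X)=n_\pm-1$.

The fillings are attached along rational homology spheres. A Milnor fibre adds $d-1$ to $b_2^-$, and a reversed Eguchi--Hanson space adds $1$ to $b_2^+$. The result is $(K-1,L-1)$.

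In the twisted case, first fill the singular points of $Y/\langle\tilde R\rangle$ symmetrically. This is the untwisted manifold of the doubled configuration, with $\chi=2(K+L)$ and $\tau=2(K-L)$. It has an involution with four isolated fixed points. The quotient has $\chi=K+L+2$ and, by the $G$-signature theorem, $\tau=K-L$. After the four singular points are resolved, $\chi=K+L+6$ and $\tau=K-L-4$. This gives $(K,L+4)$.

If $\tau\ne0$, then $M$ is not spin, by Proposition \ref{metric} and the theorem of Lichnerowicz. In a cluster of type V, the sphere over an arc joining the points of charges $1$ and $2$ has square $\frac32$ by \eqref{form}. Its proper transform in the resolution of $\C^2/\pm1$ has square $\frac32-\frac12=1$. So the intersection form of $M$ is odd.
\end{proof}

Proposition \ref{betti} is enough to prove our results up to homeomorphism. For the smooth statements we need one more theorem, which is proved in Section \ref{smooth}.

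\begin{theorem}\label{standard}
The manifold $M$ is diffeomorphic to $S^4$ or to a connected sum of copies of $\CP$, $\CPb$ and $S^2\times S^2$. In particular, if $M$ is not spin, it is diffeomorphic to $X_{k,l}$ with $(k,l)=(b_2^+,b_2^-)$.
\end{theorem}

\subsection{Existence of metrics with positive $\Gamma_2$-curvature}
\begin{proof}[Proof of Theorem A]
The manifolds $X_{0,0}=S^4$, $X_{0,1}$ and $X_{1,1}$ have positive Einstein metrics; the last is due to Page \cite{Pa}. In the other cases it suffices, by Proposition \ref{metric} and Theorem \ref{standard}, to find a configuration for which $M$ is not spin and $(b_2^+,b_2^-)=(k,l)$. Put $s=l-k$. The first three cases use the untwisted construction.

\smallskip
\emph{Case 1: $s\le1$.} If $s=0$, take one cluster V and $k-2$ clusters I. If $s=1$, take one cluster IV and $k-1$ clusters I.

\smallskip
From now on $s\ge2$, so $M$ will not be spin. Note that every integer $r\ge2$ is a sum of $\lceil r/3\rceil$ terms equal to $2$ or $3$. So there is a collection of clusters II and III with $L-K=r$ and $K=\lceil r/3\rceil$.

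\smallskip
\emph{Case 2: $l\le4k+3$.} Take this collection for $r=s$. It has $K\le k+1$. Add clusters I until $K=k+1$.

\smallskip
\emph{Case 3: $l\le\frac{49}{10}k-7$,} that is, $10s\le39k-70$. Write $s=39a+r$ with $a\ge0$ and $2\le r\le40$. Take $a$ rows with $H=25$, together with the collection for $r$. Then $L-K=s$ and
$$
K\le10a+\frac{r+2}3=\frac{10s+3r+26}{39}\le\frac{39k+76}{39}<k+2 .
$$
Again add clusters I until $K=k+1$.

\smallskip
\emph{Case 4: the remaining pairs.} Put $D=5k+4-l$, which is $2\chi+3\tau$. We have $1\le D\le k$. Take $a$ rows of length $t$ and $D-a$ clusters III, where $1\le a\le D$. Then
$$
K=D+a(t-1),\qquad L=5K-D .
$$
By Proposition \ref{betti}, the untwisted or the twisted construction gives $(k,l)$ as soon as
\begin{equation}\label{choice}
a(t-1)\in\{k+1-D,\ k-D\}.
\end{equation}
If $l\le\frac92k+4$, then $k\le2D$, and we take $t=2$ and $a=\max\{1,k-D\}$. Otherwise $k>2D$ and $k+l=6k+4-D\le44$. These inequalities force $k\le7$ and exclude $(k,D)=(7,1)$, so $2\le k-D\le5$. We take $a=1$, with $t=4$ if $k-D\le3$ and $t=6$ if $k-D\ge4$.
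\end{proof}

\begin{proof}[Proof of Corollary A]
Up to orientation, $M$ is homeomorphic to some $X_{k,l}$ with $k\le l$. Then $\chi=k+l+2$ and $|\tau|=l-k$. The inequality $l\le\frac{49}{10}k-7$ is equivalent to $39\chi\ge59|\tau|+218$, which holds under the hypothesis of (1). The inequality $l\le5k+3$ is equivalent to $2\chi>3|\tau|$. Both parts follow from Theorem A and \eqref{HT}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The twisted construction with $a$ rows for $H=25$ and no clusters gives $X_{10a,49a+4}$, which is $X_{10,53}$ when $a=1$. The untwisted construction with one such row gives $X_{9,48}$. The cases $k\le6$ are contained in Theorem A.
\end{proof}

\section{Torus fibrations and the smooth structure}\label{smooth}

\subsection{Boundary Lefschetz fibrations}
A \emph{boundary Lefschetz fibration} of a closed oriented four-manifold over the disc $D^2$ is a smooth map with the following two properties. Over the interior it is a Lefschetz fibration by tori, with positively oriented critical points. The preimage of $\partial D^2$ is a surface, along which the map has the local form $(u_1,\dots,u_4)\mapsto(u_1^2+u_2^2,\,u_3)$.

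\begin{theorem}[Behrens--Cavalcanti--Klaasse \cite{BCK}]\label{bck}
A four-manifold with a boundary Lefschetz fibration over the disc is diffeomorphic to $(S^1\times S^3)\#\,l\CPb$, to $X_{k,l}$ or to $\#_k(S^2\times S^2)$, for some $k,l\ge0$.
\end{theorem}

\begin{lemma}\label{toric}
If the configuration consists of rows only, or of a single cluster, then $M$ has a boundary Lefschetz fibration over the disc.
\end{lemma}

\begin{proof}
For a single cluster $G$ is trivial, and we may move the points onto the axis. So in both cases $\Sigma$ lies on the axis.

Average the curvature of $\theta$ over all rotations of the coordinate $y$. This changes it by $d\beta$, where the $1$-form $\beta$ can be taken to vanish near $\Sigma$ and to transform under $G$ as $\theta$ does. Replacing $\theta$ by $\theta+\beta$ changes neither $Y$ nor the action of $G$. The lifts of the rotations that preserve the new connection form a two-torus containing $\tilde R$. Its orbit map is $z\colon Y\to D^2$.

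The induced map on $Y/\langle\tilde R\rangle$ is a torus bundle over the interior. It has the required local form over the arcs of the axis, because $1-|z|^2=|y|^2$. Near a point of $\Sigma$ it is the orbit map of the diagonal torus acting on $\C^2/\Gamma$.

The Milnor fibre of a $T$-singularity has an almost toric fibration that agrees with this orbit map outside a compact set; see \cite{Sy} and \cite[Chapter 7]{Ev}. Its base has no corner. Its singularities are $d$ positive Lefschetz points and a boundary of the form above. This includes the case of a smooth point.

We insert these fibrations at the points of $\Sigma$. The choice of gluing map causes no difficulty. An orientation-preserving diffeomorphism of a lens space is isotopic to one induced by complex conjugation, by the exchange of coordinates, by both, or by neither \cite{Bo}. All of these preserve the fibration. A reversed Eguchi--Hanson space is toric with two smooth fixed points, and we make the insertion for a smooth point at each of them, in positively oriented coordinates. This completes the untwisted case.

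In the twisted case, $\tilde J$ covers $z\mapsto-z$ and acts on the torus by inversion. We divide the base by $\pm1$ and proceed as before. Near $z=0$ the orbifold $X$ is $(D^2\times T^2)/\pm1$. Its resolution is a neighbourhood of an elliptic fibre of type $I_0^*$, and there the fibration can be perturbed to a Lefschetz fibration \cite{Mo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{standard}]
For the configurations of Lemma \ref{toric}, the assertion follows from Theorem \ref{bck}, since $M$ is simply connected. Any other configuration consists of a cluster and a nonempty remainder, and we use induction on the number of clusters.

The cluster has total charge zero, so the circle bundle is trivial over the boundary of its ball. This gives a separating hypersurface $S^2\times S^1$ in $M$. Cut along it and close both sides with $D^3\times S^1$. We obtain a manifold $M_1$ built from the remainder and a manifold $M_2$ built from the cluster alone.

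Both are simply connected by Proposition \ref{betti}. So the core circle of $D^3\times S^1$ is isotopic in $M_i$ to a standard circle in a ball, and its exterior is $M_i\#(S^2\times D^2)$. Two copies of $S^2\times D^2$ glued along their boundaries form an $S^2$-bundle $E$ over $S^2$; see \cite[Section 5.2]{GS}. Hence
$$
M\cong M_1\# M_2\# E,\qquad E=S^2\times S^2\ \text{ or }\ \CP\#\CPb .
$$
This proves the first assertion. The second follows from the diffeomorphism $(S^2\times S^2)\#\CP\cong2\CP\#\CPb$ and its mirror image.
\end{proof}

\subsection{A final remark}
The smallest manifold allowed by \eqref{HT} that our results leave undecided is $7\CP\#38\CPb$.

Adjoining a $1$ to the numbers $d_0,\dots,d_t$ of the four rows gives the cusp widths of the modular groups $\Gamma_0(8)$, $\Gamma_0(16)$, $\Gamma_0(18)$ and $\Gamma_0(25)\cap\Gamma_1(5)$. The last has index $60$, the largest index of a torsion-free congruence subgroup of genus zero \cite{Se}. We have made no use of this observation, but it suggests that longer rows of the same kind should not be expected.

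\medskip
\noindent\textbf{Open Question.} Is there a constant $C$ such that $\chi\ge\frac{59}{39}|\tau|-C$ for every closed simply connected four-manifold of positive $\Gamma_2$-curvature?

\end{document}
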